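# Surface tension of simple fluids from the untruncated molecular-field Hamiltonian: an explicit expression with a temperature-independent error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field theory of fluids gives an analytical expression for the mean-field liquid-vapor surface tension, provided the Hamiltonian is truncated at the quartic and square-gradient terms and expanded about the critical point. We remove these three approximations. Using a maximum principle for the surface tension, we derive explicit upper and lower bounds in terms of the reference equation of state and the intermolecular potential. Their relative difference is at most a constant that depends only on the shape of the potential. For the Lennard-Jones fluid and three hard-core Yukawa fluids, the mean of the bounds is proved to lie within 2% of the exact mean-field value at every subcritical temperature. We also construct a sequence of quadratures that converges to this value uniformly in temperature. The known $\tau^{3/2}$ law follows as a limit, and we find its leading correction for dispersion forces.

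## I. INTRODUCTION

Field-theoretical methods connect the Landau description of a fluid with its molecular interactions. Hubbard and Schofield [1] wrote the grand partition function as a functional integral whose vertices are the correlation functions of a repulsive reference fluid. Brilliantov [2] expressed the vertices through the compressibility of that fluid.

Brilliantov, Rubí and Budkov [3] identified the field with the one-body molecular potential and applied the theory to the liquid-vapor interface. Their main result is the mean-field surface tension

$$
\frac{\gamma}{k_BT}=4\left(\frac{2\kappa_c\alpha^3}{u_{4c}^2}\right)^{1/2}\tau^{3/2},\qquad \tau=1-\frac{T}{T_c}, \tag{1}
$$

with microscopic expressions for $\kappa_c$, $\alpha$ and $u_{4c}$. A closely related calculation appears in Ref. [4], and Russier and Caillol [5] treated the near-critical $\phi^4$ theory at one loop. Besides the mean-field approximation, Eq. (1) rests on a truncation at $\phi^4$, a gradient expansion and the limit $\tau\to0$. None of the three is controlled away from the critical point.

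Other explicit expressions are known. The square-gradient formula applies to a wide interface and the Laplace-Fowler formula to a sharp one [6]. For a pure Yukawa attraction the nonlocal problem reduces to a quadrature, as found by van Kampen [7] and Sullivan [8]. For realistic potentials there are approximations based on patched profiles [9] or on a mapping to the Ising model [10]. Otherwise, the profile equation is solved numerically at each temperature [11–13]. On the mathematical side, Alberti and Bellettini [14] and Carlen *et al.* [15] showed that the nonlocal free energy is convex in the inverse profile, and used this to study existence and uniqueness. We know of no explicit expression for a realistic potential whose relative error has been shown to be small along the whole coexistence curve.

Here we obtain such an expression. In Sec. II we sum the Hamiltonian and derive a maximum principle. In Sec. III we derive the expression and its error bound, show how to reach any prescribed accuracy, find the limiting laws, and treat the fluids considered in Ref. [3]. Section IV gives our conclusions. Throughout, "exact" refers to the mean-field value defined in Sec. II A.

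## II. UNTRUNCATED HAMILTONIAN AND A MAXIMUM PRINCIPLE

### A. Summation of the Hamiltonian

Let $-v(r)$ be the attractive potential, $v_k$ the Fourier transform of $v$, and $\beta=1/k_BT$. As in Ref. [3], we take the vertices of order $n\ge3$ at zero wave vectors. They are then derivatives of the reference pressure $P_R$ with respect to the chemical potential, so the series in the field $\phi$ is the Taylor series of $P_R$. With $\psi=k_BT\phi+\text{const}$, and the self-energy absorbed into $\mu$, the Hamiltonian is

$$
\mathcal H=\frac12\sum_{\bf k}\frac{|\psi_{\bf k}|^2}{w_k}-\int P_R(\mu+\psi)\,d{\bf r},\qquad
\frac1{w_k}=\frac1{v_k}-\beta\bar\rho^{\,2}\big[\tilde h_2(k)-\tilde h_2(0)\big]. \tag{2}
$$

Here $\tilde h_2$ is the pair correlation function of the reference fluid at density $\bar\rho$, and $w_0=v_0$.

Let $f(\rho)$ be the reference free energy density, and let $J(z)$ be the planar kernel whose one-dimensional Fourier transform is $w_k$. For a flat interface the saddle-point equations are $\psi=J*\rho$ and

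$$
f'(\rho)=\mu+J*\rho . \tag{3}
$$

On their solutions, the excess of $\mathcal H$ per unit area equals the nonlocal van der Waals functional

$$
\Omega[\rho]=\int W(\rho)\,dz+N[\rho],\qquad W=f-\tfrac12v_0\rho^2-\mu\rho+P, \tag{4}
$$

$$
N[\rho]=\frac14\iint J(z-z')[\rho(z)-\rho(z')]^2dz\,dz'
=\frac1{4\pi}\int\frac{v_0-w_k}{k^2}\,|\widehat{\rho'}(k)|^2dk, \tag{5}
$$

where $\mu$ and the pressure $P$ take their coexistence values. We make two assumptions.

**(H1)** The function $f$ is smooth on a finite interval $(0,\rho_m)$, with $f''>0$ and $f''''>0$, and $f'$ runs from $-\infty$ to $+\infty$. The temperature is subcritical: $\min f''<v_0$.

The Carnahan-Starling, Percus-Yevick and van der Waals hard-core equations of state qualify, since their virial coefficients are positive. Under (H1), $W$ vanishes at the coexisting densities $\rho_g<\rho_l$ and is positive elsewhere.

**(H2)** The kernel $J$ is even, nonnegative and of bounded variation, and $\ell^2=(2v_0)^{-1}\int z^2J\,dz$ is finite.

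It follows that $v_0-w_k$ lies between two positive multiples of $\min(k^2,1)$.

The simplest admissible choice is $w_k=v_k$, that is, $J(z)=2\pi\int_{|z|}^\infty rv(r)\,dr$. This is the kernel of the long-range limit, in which the van der Waals functional becomes exact [16]. Reference [3] also keeps the $\tilde h_2$ term of Eq. (2) to order $k^2$, through $\kappa$. We can retain it to the same order by stretching the kernel, $w_k=v_{ck}$, with $c$ fixed by $\ell^2=\beta v_0\kappa$. Stretching multiplies the surface tension and all our approximations to it by $c$, so it changes none of the relative errors below.

The mean-field surface tension is

$$
\gamma=\inf\{\Omega[\rho]:\ \rho(-\infty)=\rho_g,\ \rho(+\infty)=\rho_l\}. \tag{6}
$$

We use one published result [14]; see also Ref. [15]. For a continuous double-well $W$ and an even kernel $J\ge0$ with $\int(1+|z|)J\,dz<\infty$, the infimum (6) is attained by a nondecreasing profile $\rho_*$.

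This profile solves Eq. (3). Since $f''>0$ and $J$ has bounded variation, repeated differentiation of Eq. (3) shows that $\rho_*$ is smooth, with bounded and integrable derivatives.

### B. Maximum principle for the surface tension

Trial profiles bound $\gamma$ only from above. To bound it from below, describe a nondecreasing profile by its inverse $Z(s)$, the position at which the density equals $s$. Put $Z_{st}=Z(s)-Z(t)$ and

$$
S(a)=\frac2{v_0}\int_a^\infty J(z)\,dz,\qquad G(a)=\int_a^\infty S(a')\,da' . \tag{7}
$$

Then $S(0)=1$, the function $G$ is convex, and $\int_0^\infty G\,da=\ell^2$. For a function $p(s,t)$ define

$$
\langle p\rangle=\frac{v_0}2\iint_{t<s}p\,dt\,ds,\qquad
\Pi[p](\rho)=\frac{v_0}2\iint_{t<\rho<s}p\,dt\,ds, \tag{8}
$$

where $s$ and $t$ range over $(\rho_g,\rho_l)$. Changing the order of integration gives, for $p\ge0$,

$$
\int\Pi[p]\,dZ=\langle p\,Z_{st}\rangle. \tag{9}
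$$

For $z<z'$, the difference $\rho(z')-\rho(z)$ is the length of the set of levels $s$ with $z<Z(s)<z'$. Inserting this in Eq. (5) and integrating first over $z$ and $z'$, we obtain the representation of Refs. [14,15]:

$$
\Omega[Z]=\int W\,dZ+\langle G(Z_{st})\rangle. \tag{10}
$$

Call $p\ge0$ *admissible* if $\Pi[p]\le W$. For such $p$, Eqs. (9) and (10) give

$$
\Omega[Z]\ge\langle G(Z_{st})+pZ_{st}\rangle\ge\langle\Psi(p)\rangle, \tag{11}
$$

where

$$
\Psi(p)=\inf_{a\ge0}\,[G(a)+pa]=\int_0^\infty\min\{S(a),p\}\,da .
$$

Equality holds for the minimizer $Z^*$ and $p=S(Z^*_{st})$. Indeed, for this $p$,

$$
\Pi[p](\rho_*(z))=\frac{v_0}2\iint_{z_1<z<z_2}\rho_*'(z_1)\rho_*'(z_2)S(z_2-z_1)\,dz_1dz_2 .
$$

The $z$ derivative of the right-hand side is

$$
\frac{v_0}2\rho_*'(z)\int_0^\infty S(a)\,[\rho_*'(z+a)-\rho_*'(z-a)]\,da
=\rho_*'\,(J*\rho_*-v_0\rho_*)=\rho_*'\,W'(\rho_*),
$$

by integration by parts and Eq. (3). Both $\Pi[p]$ and $W$ vanish at $\rho_g$, so $\Pi[p]=W$. Moreover, $a=Z^*_{st}$ attains the infimum defining $\Psi(p)$, because $G'=-S$. Hence

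$$
\gamma=\max\{\langle\Psi(p)\rangle:\ p\ge0,\ \Pi[p]\le W\}. \tag{12}
$$

This is the convex dual of minimizing (10). One may read $p(s,t)$ as the normal stress between the density layers $s$ and $t$. The constraint then says that the total stress across the level $\rho$ does not exceed $W(\rho)$.

## III. SURFACE TENSION OF THE LIQUID-VAPOR INTERFACE

### A. Explicit expression and its error

To use Eq. (12) we need an explicit admissible stress. We construct one in a generality that will also serve in Sec. III B.

Let $A>0$, and let $V>0$ be twice continuously differentiable on $(\rho_g,\rho_l)$, with $V''>-A$ and $V,V'\to0$ at both ends. Define the increasing function

$$
x[V,A](\rho)=\int^\rho\frac{A+V''}{\sqrt{2AV+V'^2}}\,d\rho, \tag{13}
$$

and put $g_\pm=\sqrt{2AV+V'^2}\pm V'$. Differentiation gives $g_\pm'=\pm(x'g_\pm-A)$. Since $g_\pm$ vanish at both ends,

$$
g_+(\rho)=A\int_\rho^{\rho_l}e^{x(\rho)-x(s)}ds,\qquad
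g_-(\rho)=A\int_{\rho_g}^{\rho}e^{x(t)-x(\rho)}dt .
$$

Multiplying these and using $g_+g_-=2AV$, we find, with $x_{st}=x(s)-x(t)$,

$$
\Pi\big[(A/v_0)\,e^{-x_{st}}\big]=V. \tag{14}
$$

Now take $V=W$ and $A=v_0$, so that

$$
x_{st}=\int_t^s\frac{f''(\rho)}{\sqrt{R(\rho)}}\,d\rho,\qquad R=2v_0W+W'^2. \tag{15}
$$

By Eq. (14), $p=e^{-x_{st}}$ is admissible. This holds for every kernel, because the constraint in Eq. (12) does not involve the shape of $J$. We thus have a lower bound. For an upper bound we insert $Z=\ell x$ in Eq. (10) and use Eqs. (9) and (14). The result is

$$
\gamma_-\le\gamma\le\gamma_+,\qquad \gamma_\pm=\langle K_\pm(x_{st})\rangle, \tag{16}
$$

$$
K_+(x)=G(\ell x)+\ell xe^{-x},\qquad K_-(x)=\int_0^\infty\min\{S(a),e^{-x}\}\,da. \tag{17}
$$

For the pure Yukawa kernel $w_k=v_0/(1+\ell^2k^2)$, which is the square-gradient truncation of Eq. (2), both functions equal $\ell(1+x)e^{-x}$. The bounds then coincide and give the known solution [7,8]:

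$$
\gamma_Y=\ell\int\Big(\frac{Wf''}{\sqrt R}+\frac{\sqrt R}2\Big)d\rho=\frac{\ell}{v_0}\int_{\rho_g}^{\rho_l}f''\sqrt R\,d\rho . \tag{18}
$$

The two integrands differ by a multiple of $(W'\sqrt R)'$, whose integral vanishes.

For a general kernel we estimate the gap as follows. The slope $\theta=d\rho/dx=\sqrt R/f''$ has a single maximum. To see this, use $R'=2W'f''$ to obtain

$$
\frac{d\theta^2}{d\rho}=\frac{2E}{f''^{\,3}},\qquad E=W'f''^{\,2}-Rf''',\qquad E'=W''f''^{\,2}-Rf''''.
$$

By (H1), $W''$ has exactly two zeros, the spinodal densities, and the minimum of $f''$ lies between them. On the vapor side of the spinodal interval $W'>0$ and $f'''<0$, so $E>0$. On the liquid side both signs are reversed, so $E<0$. Inside the interval $E'<0$. Thus $E$ changes sign exactly once.

Regarding $\theta$ as a function of $x$, we can write

$$
\gamma_\pm=\frac{v_0}2\int_0^\infty K_\pm(x)\,\nu(x)\,dx,\qquad \nu(x)=\int\theta(y)\,\theta(y+x)\,dy .
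$$

The function $\nu$ is nonincreasing for $x\ge0$, a standard property of unimodal densities [17]. Indeed, $\theta$ is a superposition of indicators of nested intervals, and the overlap of two nested intervals cannot grow as one is shifted.

Hence $\nu$ is a positive superposition of indicators of intervals $[0,X]$. It follows that $\gamma_+-\gamma_-\le\delta\gamma_-$, where

$$
\delta=\sup_{X>0}\frac{\int_0^X(K_+-K_-)\,dx}{\int_0^XK_-\,dx}. \tag{19}
$$

This number is finite, since $K_\pm$ are positive, continuous and integrable. For the mean of the two bounds we arrive at

$$
\boxed{\ \bar\gamma=\frac{v_0}4\int_{\rho_g}^{\rho_l}\!ds\int_{\rho_g}^{s}\!dt\,\big[K_+(x_{st})+K_-(x_{st})\big],\qquad
\frac{|\bar\gamma-\gamma|}{\gamma}\le\frac\delta2\ } \tag{20}
$$

Equation (20) is our main result. The bulk thermodynamics enters through Eq. (15) and the shape of the potential through Eq. (17). No profile equation has to be solved. The constant $\delta$ depends neither on the temperature nor on the reference equation of state.

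### B. Convergent sequence of quadratures

Repeating the quadrature (13) gives arbitrary accuracy. Suppose first that $J$ has an exponential majorant,

$$
J\le J_e=\frac A{2b}e^{-|z|/b}.
$$

Put $J_1=J_e-J$ and $q=\sup J_1/J_e\le1$. Define $S_i$ and $G_i$, for $i=e,1$, by Eq. (7) with $J_i$ in place of $J$ and the same prefactor $2/v_0$. Starting from $W_0=W$, let

$$
Z^n=b\,x[W_n,A],\qquad W_{n+1}=W+\Pi[S_1(Z^n_{st})],\qquad \gamma_n=\Omega[Z^n]. \tag{21}
$$

This is a concave-convex iteration [18] in the inverse profile, in which every step is explicit. We analyze it by the Bregman-distance method [19].

The steps are well defined. Writing $\Pi_1=\Pi[S_1(Z^n_{st})]$, we have

$$
\Pi_1'(\rho)=\frac{v_0}2\Big[\int_\rho^{\rho_l}S_1(Z^n_{s\rho})\,ds-\int_{\rho_g}^\rho S_1(Z^n_{\rho t})\,dt\Big],
$$

$$
\Pi_1''(\rho)=-(A-v_0)+\frac{dZ^n}{d\rho}\int_{\rho_g}^{\rho_l}J_1(Z^n_{s\rho})\,ds .
$$

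Thus $W_{n+1}''>-A$. The two terms of $\Pi_1'$ are bounded by $g_\pm/2$, so they vanish at both ends. Equation (14) gives $\Pi[S_e(Z^n_{st})]=W_n$. Therefore $0\le\Pi_1\le W_n$ and $W\le W_n\le(n+1)W$. The last bound also makes all integrals below finite.

Define

$$
B_i^n[Z]=\big\langle G_i(Z_{st})-G_i(Z^n_{st})+S_i(Z^n_{st})(Z_{st}-Z^n_{st})\big\rangle,
$$

and set $B_1^{-1}[Z]=\langle G_1(Z_{st})\rangle$. For $n\ge0$ the integrand is a Taylor remainder of $G_i$. Since $G_i''=2J_i/v_0$, we have $0\le B_1^n\le qB_e^n$.

For $n\ge1$ we have $W=\Pi[S_e(Z^n_{st})]-\Pi[S_1(Z^{n-1}_{st})]$, and for $n=0$ the second term is absent. Equations (9) and (10) then give

$$
\Omega[Z]=B_e^n[Z]-B_1^{n-1}[Z]+c_n,
$$

with $c_n$ independent of $Z$. Setting $Z=Z^n$ gives $\gamma_n\le c_n$. For $n\ge1$, setting $Z=Z^{n-1}$ gives $c_n\le\gamma_{n-1}$, so $\gamma_n$ is nonincreasing. Setting $Z=Z^*$ and $e_n=B_e^n[Z^*]\ge0$ gives

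$$
\gamma_0-\gamma+e_0\le\langle G_1(Z^*_{st})\rangle,\qquad \gamma_n-\gamma+e_n\le q\,e_{n-1}\quad(n\ge1).
$$

By the Fourier form in Eq. (5), $\langle G_1(Z^*_{st})\rangle\le C_JN[\rho_*]\le C_J\gamma$, where

$$
C_J=\sup_{k\ne0}\frac{\int J_1(z)(1-\cos kz)\,dz}{v_0-w_k}<\infty .
$$

Iterating the inequalities gives the factor $q^n$. Summing them and using monotonicity gives the factor $1/(n+1)$. Therefore

$$
0\le\frac{\gamma_n-\gamma}{\gamma}\le C_J\min\Big\{q^n,\frac1{n+1}\Big\}. \tag{22}
$$

For $q<1$ we have $J_1\le qJ/(1-q)$, and hence $C_J\le q/(1-q)$. The bound (22) is independent of $T$ and $f$, so it does not deteriorate at the critical point.

If $J$ has no exponential majorant, cut it off at $|z|=L$ and renormalize it to the integral $v_0$. Call the result $J_L$. The change in $v_0-w_k$ is at most

$$
\min\Big\{\tfrac12k^2\!\int z^2|J_L-J|\,dz,\ \ 2\!\int|J_L-J|\,dz\Big\}.
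$$

By (H2), the relative change tends to zero uniformly in $k$ as $L\to\infty$. By Eq. (5), the same bound holds for the relative change in $\gamma$. Thus, for every kernel obeying (H2) and every tolerance, a fixed number of steps (21) gives $\gamma$ to that relative tolerance at all subcritical temperatures.

### C. Critical and low-temperature limits

Here we hold the kernel and the hard-sphere diameter fixed, so that $f''\propto T$. Let $f_4=f''''(\rho_c,T_c)$.

Put $\rho=\rho_c+\varepsilon\eta$ with $\varepsilon^2=\tau$. Then $W''/\varepsilon^2$ is smooth in $(\varepsilon,\eta)$, equals $-v_0+f_4\eta^2/2$ at $\varepsilon=0$, and is invariant under $(\varepsilon,\eta)\to(-\varepsilon,-\eta)$. By the implicit function theorem, the coexisting values of $\eta$ are smooth in $\varepsilon$. Thus $\gamma_Y/\varepsilon^3$ extends to a smooth even function of $\varepsilon$, and Eq. (18) gives

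$$
\gamma_Y=\Gamma\tau^{3/2}[1+O(\tau)],\qquad \Gamma=4\sqrt2\,\ell v_0^2/f_4 . \tag{23}
$$

At the mean-field critical point, $\alpha=(\beta_cv_0)^{-1}$, $\kappa_c=\ell^2\alpha$ and $u_{4c}=f_4/(\beta_c^3v_0^4)$. The leading term of Eq. (23) is therefore exactly that of Eq. (1).

To pass from $\gamma_Y$ to $\gamma$, let $\Omega_Y$ be the functional with the pure Yukawa kernel of the same $\ell$, and let $\rho_Y$ be its minimizer $Z=\ell x$. Then

$$
(\Omega-\Omega_Y)[\rho_*]\le\gamma-\gamma_Y\le\gamma_+-\gamma_Y=(\Omega-\Omega_Y)[\rho_Y]. \tag{24}
$$

We show that the two outer terms have the same asymptotics. Write

$$
\rho_*=\tfrac12(\rho_l+\rho_g)+\tfrac12(\rho_l-\rho_g)\,m(z/\xi),\qquad \xi=\ell\sqrt{2/\tau},\qquad m(0)=0 .
$$

Equation (3) becomes $L_\tau m+\omega_\tau'(m)=0$. Here $\omega_\tau\to(1-m^2)^2/4$ together with its derivatives, and $L_\tau$ has the symbol $(1-w_{k/\xi}/v_0)/\tau$. This symbol tends to $k^2/2$ and is at least $\text{const}\cdot\min(k^2,1/\tau)$.

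Choose $k_0$ so that the symbol exceeds $2\max|\omega_\tau''|$ for $|k|>k_0$ and all small $\tau$. For $|k|\le k_0$, use the bound $|\widehat{m'}|\le2$, which follows from monotonicity. Differentiating the equation $n$ times then gives, in the $L^2$ norm,

$$
\|m^{(n)}\|\le C+\tfrac12\|m^{(n)}\|+C\|r_n\|,
$$

with $r_1=0$, $r_2=\omega_\tau'''m'^2$ and $r_3=3\omega_\tau'''m'm''+\omega_\tau''''m'^3$. Since $\max m'^2\le\|m'\|\|m''\|$, the norms for $n=1,2,3$ are bounded in turn, uniformly in $\tau$.

Every subsequential limit of $m$ is thus a nondecreasing solution of $m''=2(m^3-m)$ with $m(0)=0$. It has finite $\int(1-m^2)^2dy$, because $\gamma\le\text{const}\cdot\gamma_Y$ by Eq. (5). Hence it is $\tanh y$.

It follows that $\widehat{m'}\to\pi k/\sinh(\pi k/2)$ pointwise. The bound on $\|m'''\|$ controls large $k$, so $\int|k|^\sigma|\widehat{m'}|^2dk$ converges for $0\le\sigma\le2$. The same argument applies to $\rho_Y$.

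Suppose now that, for some $0\le\sigma\le2$,

$$
w_k/v_0-(1+\ell^2k^2)^{-1}=a_\sigma|\ell k|^{2+\sigma}+o(|k|^{2+\sigma}),\qquad k\to0 .
$$

Evaluating both ends of Eq. (24) with Eq. (5), and using $(\rho_l-\rho_g)^2\simeq24v_0\tau/f_4$, we obtain

$$
\frac{\gamma}{\gamma_Y}=1-\frac{a_\sigma\Lambda_\sigma}2\Big(\frac\tau2\Big)^{\sigma/2}+o(\tau^{\sigma/2}),\qquad
\Lambda_\sigma=\frac{3\pi}{8}\int_{-\infty}^\infty\frac{|k|^{2+\sigma}\,dk}{\sinh^2(\pi k/2)} . \tag{25}
$$

In particular, $\Lambda_1=18\zeta(3)/\pi^3$ and $\Lambda_2=4/5$. Every kernel satisfies the hypothesis with $\sigma=0$ and $a_0=0$, so Eq. (1) is the true critical asymptote of $\gamma$. By Eq. (24), the expansion (25) also holds for $\gamma_+$, which is therefore preferable to $\bar\gamma$ close to $T_c$.

In the formal limit $T\to0$, $f''\to0$ on compact subintervals of $(0,\rho_m)$. There $W''\to-v_0$ and $W\ge0$, which keeps $W$ away from zero. Hence $x_{st}\to0$. Since $K_\pm(0)=G(0)$, both bounds tend to the Laplace-Fowler value $v_0\rho_m^2G(0)/4$. Equation (1) gives zero in this limit.

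### D. Lennard-Jones and hard-core Yukawa fluids

It remains to bound $\delta$. Put $D=K_+-K_-\ge0$. From Eq. (17),

$$
\int_0^\infty K_+\,dx=2\ell,\qquad \int_0^\infty K_-\,dx=I\equiv\int_0^\infty S(1-\ln S)\,da .
$$

Suppose $D\le M$ on $[0,x_0]$. For $X\le x_0$ the numerator in Eq. (19) is at most $MX$, and $X^{-1}\int_0^XK_-\,dx$ decreases with $X$. For $X\ge x_0$ the numerator is at most $2\ell-I$. Therefore

$$
\delta\le\frac{\max\{Mx_0,\ 2\ell-I\}}{I-F}, \tag{26}
$$

where

$$
F=\int_{x_0}^\infty K_+\,dx=\ell(1+x_0)e^{-x_0}+\frac1\ell\int_{\ell x_0}^\infty G\,da .
$$

To find $M$, define $Q$ by $S(Q)=e^{-x}$. Then $D(x)$ is the Taylor remainder of $G(\ell x)$ about $Q$. Since $|S'|$ decreases for the potentials below,

$$
D(x)\le\tfrac12\,\big|S'(\min\{Q,\ell x\})\big|\,(Q-\ell x)^2 . \tag{27}
$$

As in Ref. [3], we use the Weeks-Chandler-Andersen partition [20]. We measure lengths in units of the position of the potential minimum, so $v=\epsilon$ for $r<1$. For $w_k=v_k$ we have $S(a)=(4\pi/v_0)\int_a^\infty r(r-a)v\,dr$.

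For the Lennard-Jones (LJ) fluid, $v=\epsilon(2r^{-6}-r^{-12})$ at $r>1$. Then $\ell^2=27/70$ and

$$
S(a)=\begin{cases}1-\frac{81}{80}a+\frac3{16}a^3,&a\le1,\\[2pt] \frac3{16}a^{-3}-\frac1{80}a^{-9},&a\ge1.\end{cases}
$$

For the hard-core Yukawa (HCY) fluid, $v=\epsilon e^{-\lambda(r-1)}/r$ at $r>1$. With $h=1/\lambda$ and $H=\frac13+h+h^2$,

$$
S(a)=\begin{cases}1-\big[(h+\frac12)a-\frac16a^3\big]/H,&a\le1,\\[2pt] h^2e^{-\lambda(a-1)}/H,&a\ge1,\end{cases}
\qquad \ell^2=\frac{h^4+h^3+\frac12h^2+\frac16h+\frac1{30}}{H}.
$$

We take $\lambda=1.8$, $3$ and $4$, the values used in Ref. [3].

*The constant $M$.* For $Q\le1$, Eq. (27) gives $D\le|S'(0)|\,d^2/2$, where $d=\max_{[0,1]}|a+\ell\ln S(a)|$. The derivative of $a+\ell\ln S$ has the sign of the convex cubic $S+\ell S'$, which is positive at $0$ and negative at $1$. So $d$ is found by comparing the values at its single root and at $a=1$. This suffices for the HCY fluids, for which we choose $x_0<-\ln S(1)$.

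For the LJ fluid we choose $x_0=5$ and also need $1\le Q\le3.1$. There $\frac7{40}\le Q^3S(Q)\le\frac3{16}$. Concavity of the logarithm then gives

$$
0\le\ell x-Q\le0.434\,Q-0.291 .
$$

The lower bound is checked at the two endpoints, and the upper bound uses the tangent at $Q=1.3$. With $|S'(Q)|\le\frac9{16}Q^{-4}$, Eq. (27) yields

$$
D\le\frac9{32}\Big(\frac{0.434^2}{4\cdot0.291}\Big)^2<0.0075 .
$$

*The constant $I$.* The integral of $S$ and the HCY tail are elementary. The LJ tail is bounded below by elementary integrals, using $-\ln(1-a^{-6}/15)\ge a^{-6}/15$.

For $-\int_0^1S\ln S\,da$, Simpson's rule with eight intervals gives $0.2756$, $0.2683$, $0.2759$ and $0.2724$, in the order of Table I. In all four cases, on $[0,1]$,

$$
|S'|\le\min(1.2,\,4S),\qquad 0\le S''\le\min(1.6,\,16S),\qquad |S'''|\le1.6 .
$$

Hence $|(S\ln S)''''|\le410$, and the error of the rule is below $410/(180\cdot8^4)<5.6\times10^{-4}$. The table allows for this error.

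**Table I.** Constants in Eq. (26). The entries for $I$ are lower bounds. Those for $2\ell$, $d$, $M$, $F$ and $\delta$ are upper bounds.

| Fluid | $2\ell$ | $I$ | $d$ | $M$ | $x_0$ | $F$ | $\delta$ | Error of Eq. (20) |
|---|---|---|---|---|---|---|---|---|
| LJ | 1.2422 | 1.203 | 0.092 | 0.0075 | 5 | 0.074 | 0.035 | ≤ 1.75% |
| HCY, $\lambda=1.8$ | 1.3517 | 1.342 | 0.134 | 0.0080 | 1.2 | 0.614 | 0.014 | ≤ 0.7% |
| HCY, $\lambda=3$ | 0.9985 | 0.981 | 0.148 | 0.0118 | 1.5 | 0.346 | 0.028 | ≤ 1.4% |
| HCY, $\lambda=4$ | 0.8827 | 0.860 | 0.151 | 0.0133 | 1.7 | 0.255 | 0.038 | ≤ 1.9% |

Thus Eq. (20) is accurate to better than 2% for all four fluids, at every subcritical temperature and for every reference obeying (H1).

For an HCY fluid with any $\lambda$, the sequence (21) converges geometrically. Take for $J_e$ the exponential tail of $J$ continued into the core. On $0\le z\le1$, the ratio

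$$
J/J_e=e^{-\lambda(1-z)}\big[1+\lambda(1-z^2)/2\big]
$$

increases to $1$. Hence $q=1-(1+\lambda/2)e^{-\lambda}<1$, and the relative error of $\gamma_n$ is at most $q^{n+1}/(1-q)$.

For the LJ fluid, $G(a)\simeq\frac3{32}a^{-2}$ at large $a$. The identity $1-w_k/v_0=k^2\int_0^\infty G\cos ka\,da$ then gives

$$
w_k/v_0=1-\ell^2k^2+\tfrac{3\pi}{64}|k|^3+o(|k|^3).
$$

Equations (23) and (25) with $\sigma=1$ yield

$$
\gamma=\Gamma\tau^{3/2}\big[1-b_{\rm LJ}\sqrt\tau+o(\sqrt\tau)\big],\qquad
b_{\rm LJ}=\frac{27\zeta(3)}{64\sqrt2\,\pi^2}\Big(\frac{70}{27}\Big)^{3/2}\approx0.152 . \tag{28}
$$

The coefficient $b_{\rm LJ}$ does not depend on the hard-sphere equation of state. By Eq. (23), the square-gradient Hamiltonian has no such term, even when all powers of the field are retained.

## IV. CONCLUSION

We have obtained an explicit expression for the mean-field surface tension of a simple fluid, Eq. (20), without expanding in the field, its gradient or the distance from the critical point. A maximum principle supplies the lower bound that trial profiles cannot give. The relative error is bounded by a constant of the potential alone, which is below 2% for the fluids considered in Ref. [3]. The sequence (21) reduces it to any prescribed level, uniformly in temperature. Equation (1) is recovered as the critical asymptote, and Eq. (28) gives its leading correction for the Lennard-Jones fluid.

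These error bounds refer to the exact solution of the mean-field problem (6). Like Eq. (1), that problem omits field fluctuations, including capillary waves and Ising critical behavior, and the wave-vector dependence of the higher vertices. We have not bounded these effects and make no claim of 2% agreement with simulation or experiment.

## References

1. J. Hubbard and P. Schofield, Phys. Lett. A **40**, 245 (1972).
2. N. V. Brilliantov, Phys. Rev. E **58**, 2628 (1998).
3. N. V. Brilliantov, J. M. Rubí and Yu. A. Budkov, arXiv:2004.00283.
4. "$\phi^4$ theory Hamiltonian for fluids: Application to the surface tension near the critical point," Phys. Rev. B **101**, 235414 (2020); arXiv:1912.12299.
5. V. Russier and J.-M. Caillol, arXiv:0911.5275.
6. J. S. Rowlinson and B. Widom, *Molecular Theory of Capillarity* (Clarendon, Oxford, 1982).
7. N. G. van Kampen, Phys. Rev. **135**, A362 (1964).
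8. D. E. Sullivan, Phys. Rev. B **20**, 3991 (1979).
9. T. V. Bykov and X. C. Zeng, J. Chem. Phys. **111**, 3705 (1999).
10. A. Maslechko, K. Glavatskiy and V. L. Kulinskii, arXiv:1608.05136.
11. J. F. Lutsko, arXiv:0710.1168.
12. E. M. Blokhuis and A. E. van Giessen, J. Phys.: Condens. Matter **25**, 225003 (2013).
13. E. S. Benilov, arXiv:2605.30084.
14. G. Alberti and G. Bellettini, Math. Ann. **310**, 527 (1998).
15. E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, Arch. Ration. Mech. Anal. **194**, 823 (2009); arXiv:0706.0133.
16. D. J. Gates and O. Penrose, Commun. Math. Phys. **15**, 255 (1969).
17. J. L. Hodges and E. L. Lehmann, Ann. Math. Stat. **25**, 787 (1954).
18. A. L. Yuille and A. Rangarajan, Neural Comput. **15**, 915 (2003).
19. H. H. Bauschke, J. Bolte and M. Teboulle, Math. Oper. Res. **42**, 330 (2017); H. Lu, R. M. Freund and Yu. Nesterov, SIAM J. Optim. **28**, 333 (2018).
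20. J. D. Weeks, D. Chandler and H. C. Andersen, J. Chem. Phys. **54**, 5237 (1971).
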